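# Equal-degree collisions of polynomials at all degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** An equal-degree collision is an identity $g\circ h=g^*\circ h^*$ between different normalized decompositions with $\deg g=\deg g^*$. Blankertz, von zur Gathen & Ziegler classified and counted these collisions when all four components have degree equal to the characteristic $p$. We remove the restriction on the degrees. Every equal-degree collision comes from finite groups of affine maps, from one of two further explicit families, or from one of four sporadic polynomials. For all $\ell,m,k,q$, we deduce the exact number of polynomials over $\mathbb F_q$ that have exactly $k$ decompositions with degrees $(\ell,m)$.

**Keywords.** finite fields, wild polynomial decomposition, equal-degree collisions, monodromy groups, counting special polynomials

## 1 Introduction

To count the compositions $g\circ h$ with $\deg g=\ell$ and $\deg h=m$, one must know when two of them coincide. This never happens if the characteristic $p$ does not divide $\ell$. Collisions with swapped coprime degrees are described by the Second Theorem of Ritt (1922), which Zannier (1993) extended to positive characteristic. Ziegler (2016) counts collisions exactly when $p\nmid\ell m$, and von zur Gathen (2015) gives estimates in the wild case.

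Wild collisions of additive and subadditive polynomials are studied by Henderson & Matthews (1999) and by von zur Gathen, Giesbrecht & Ziegler (2010). Beals, Wetherell & Zieve (2009) give criteria for two polynomials to have a common composite. The closest earlier work is Blankertz, von zur Gathen & Ziegler (2013), cited as BGZ. It settles the case $\ell=m=p$ and asks for a classification of general equal-degree collisions.

We make three contributions.

- We classify the equal-degree collisions in all degrees and all positive characteristics (Theorem 5.5).
- We bound the size of a separable collision, and the bound is attained whenever $\gcd(m,p-1)>1$ (Corollary 5.7).
- We count exactly the polynomials with $k$ decompositions, and hence the compositions, for all $\ell,m,k,q$ (Theorem 6.3). The main result of BGZ is the case $\ell=m=p$.

The count is a finite sum whose length is bounded independently of $q$. Corollary 6.5 evaluates the number of compositions when $p\nmid m$.

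Section 3 constructs the collisions. Section 4 uses ramification theory to treat linearly disjoint components. Section 5 shows that the list is complete, and Section 6 counts. The classification of finite simple groups enters through Fact 5.1 only.

## 2 Definitions and examples

Let $F$ be a perfect field of characteristic $p>0$ with algebraic closure $K$. We write $P_n$ for the set of *monic original* polynomials of degree $n$ over $F$, that is, the monic ones with $f(0)=0$. The *shifts* of $f$ are the polynomials $f(x+w)-f(w)$. Polynomials are *equivalent* if they differ by composition with linear polynomials over $K$ on both sides.

For $F=\mathbb F_q$, let $c_k(\ell,m)$ be the number of $f\in P_{\ell m}$ with exactly $k$ decompositions in $P_\ell\times P_m$. Let $c_k^+(\ell,m)$ count those that are *separable*, meaning $f'\ne0$.

**Example 2.1.** Write $f=f_0^{p^j}$ and $h=h_0^{p^i}$ with $f_0,h_0$ separable. Then $h$ is a right component of $f$ if and only if $i\le j$ and $h_0$ is a right component of $f_0$. So inseparable equal-degree collisions amount to separable collisions whose degrees differ by powers of $p$.

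Fix a transcendental $t$. A *line* is a field $K(x)$ in which $t$ is a separable polynomial in $x$. Equivalently, it is a finite separable extension of $K(t)$ of genus $0$ with one place over $\infty$. Its subfields containing $K(t)$ are lines, each with a unique monic original generator (Fried & MacRae 1969).

We identify an extension $U/Y$ of lines with the corresponding polynomial, up to equivalence. It is an *atom* if it is indecomposable of $p$-power degree. It is *cyclic* if it is equivalent to some $x^a$. Two nontrivial extensions $U/Y$ and $V/Y$ are *partners* if they are linearly disjoint and $UV$ is a line.

**Fact 2.2.**

(i) (Beals, Wetherell & Zieve 2009.) If $h$ and $h^*$ have a common composite, its least degree is $\operatorname{lcm}(\deg h,\deg h^*)$ times a power of $p$.

(ii) (Zannier 1993.) If two partners have coprime degrees, then one is cyclic or both are equivalent to Dickson polynomials.

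By (i), subfields of a line whose degrees differ by powers of $p$ have $p$-power degree over their intersection.

We write $G$ for the geometric monodromy group, $I$ for its inertia group at $\infty$, and $I_1$ for the normal Sylow $p$-subgroup of $I$. The group $I$ is transitive and $I/I_1$ is cyclic.

A *branch point* is always a finite one. If a separable $g$ has no nontrivial cyclic left component, then the root multiplicities of each $g-c$ have gcd $1$. This applies when $\deg g$ is a power of $p$. In lists of multiplicities, $d^j$ means $j$ copies of $d$.

We say that $g$ *absorbs* $a$ at $c$ if $a$ divides all multiplicities of $g-c$ with at most one exception. A point $c$ is *heavy* if more than half of the roots of $g'$, counted with multiplicity, lie over $c$. There is at most one heavy point.

If $p\mid n=\deg g$, then $\deg g'\le n-2$. If such a $g$ absorbs some $a>1$ at $c$, then at least $(n-1)/2$ roots of $g'$ lie over $c$, so $c$ is heavy.

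## 3 Explicit collisions

Let $p\nmid d$, let $\mu_d\subset K$ be the group of $d$th roots of unity, and put $\rho=\rho(d)=\#\mathbb F_p(\mu_d)$. A *$d$-flat* is a finite affine $\mathbb F_\rho$-subspace $E\subset K$. We write $\vec E$ for its direction and $L_E=\prod_{e\in E}(x-e)$.

The maps $x\mapsto e'+\zeta(x-e)$, with $e,e'\in E$ and $\zeta\in\mu_d$, form a group $\Lambda(E)$ with fixed field $K(L_E^d)$. Every finite group of affine maps has this form. The subgroups of $p$-power index are the $\Lambda(B)$ for subflats $B\subseteq E$.

For $a\mid d$, define $A_{d,a,E}$ by
$$A_{d,a,E}(x^{d/a})=L_E(x)^d .$$
If $a<d$ or $d=1$, we require $0\in E$ and call $E$ *pointed*. If $|E|=1$, we take $d=a$. Polynomials equivalent to some $A_{d,a,E}$ are *blocks*. The Galois closure of a block is a line with group $\Lambda(E)$, and it has degree prime to $p$ over the block.

A block with $a=1$ and $|E|>1$ is *subadditive of exponent $d$*, and *additive* if $d=1$. These are exactly the nontrivial extensions of $p$-power degree whose Galois closure is a line. For $d>1$ there is one branch point, with multiplicities $(1,d^j)$.

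Nontrivial components of a subadditive polynomial are subadditive of the same exponent. A composition $g_1\circ g_2$ of subadditive polynomials is subadditive precisely when the exponents agree and, for $d>1$, the branch point of $g_2$ is the simple root in the branch fiber of $g_1$. This gives a gluing rule:

(3.1) *If $Y\subseteq U\subsetneq V\subseteq X$, and $V/Y$ and $X/U$ are subadditive, then so is $X/Y$.*

A separable $R$ of $p$-power degree $N$ is *$E$-admissible* if $\Lambda(E)$ preserves $K(R)$ and acts faithfully on it. Suppose that $0\in E$ and $R(0)=0$. Then faithfulness means that $R$ is injective on $E$, and preservation means that $R(\zeta x)=\zeta^NR(x)$ and $R(x+e)=R(x)+R(e)$.

Subtracting the additive interpolant of $R$ on $E$ leaves a polynomial in $L_E$. So preservation holds exactly for the linear combinations of
$$x^{p^i}\quad(p^i<|E|,\ p^i\equiv N \bmod d),\qquad L_E^{\,i}\quad(i\ge1,\ i\equiv N\bmod d).\tag{3.2}$$
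In particular, a nonlinear admissible $R$ that is not additive has degree greater than $|E|$.

**Example 3.1 (family A).** Let $B,B^*$ be $d$-flats and let $R$ be $B^*$-admissible. Define $h,h^*$ by
$$h(x^\epsilon)=L_B(R(x))^d,\qquad h^*(x^\epsilon)=L_{B^*}(x)^{dp^j},$$
where $j\ge0$ makes the degrees equal. Here $\epsilon=1$, or else $\epsilon=d$, $0\in B\cap B^*$ and $R(0)=0$. If a flat $E$ contains $B$ and $R(B^*)$, then $L_E(R)^{dp^j}$ yields a common composite. This family contains the Frobenius and the simply original collisions of BGZ.

Now let $r\ge5$ be a power of $p$. A polynomial is *special* if it is equivalent to one of the following.

- **Type I:** $x^e(x-b)^{r-e}$, where $b\ne0$, $1<e<r-1$ and $p\nmid e$.
- **Type II:** the $g$ with $g(x^d)=(\Theta(x)+bx^2)^d$, where $p$ is odd, $d\mid r-2$ and $b\ne0$. Here $\Theta$ is monic of degree $r$ and involves only monomials $x^{p^i}$ with $i\ge1$ and $p^i\equiv2\bmod d$.
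- **Type III:** $x^4(x-1)^2(x+2)$ and $(x^2-1)^2(x^3+2x)$ for $r=p=7$; and $x^6(x-1)^3(x-4)^2$ and $(x^2-1)(x^3+4x)^3$ for $r=p=11$.

Each has exactly one branch point, and its multiplicities are not of the form $(1,d^j)$. In type II they are $(2,d^j)$ with $j=(r-2)/d$. Types I and II overlap when $j=1$.

**Proposition 3.2 (family P).** *Let $g$ be of type I or II. Then $(g(u)-g(v))/(u-v)$ is irreducible and defines a line. Hence $g\circ h=g\circ h^*$ for polynomials $h,h^*$ of degree $r-1$ that together generate $K(x)$. For $g$, the group $I$ is $2$-transitive and $G\supseteq A_r$.*

*Proof.* Put $j=1$ in type I. We claim that every nonzero root $y$ of $g(u+y)-g(u)$ has degree $1-j/(r-1)$ in $u$.

In type I, the coefficient of $y^i$ has degree at most $r-1-i$ for $1\le i<r$, with equality for $i=1$. The claim follows from the Newton polygon.

In type II, put $L=\Theta+bx^2$. The nonzero roots of $L(z+y)-L(z)=L(y)+2bzy$ have degree $1/(r-1)$ in $z$. Substituting $u=z^d$ gives the claim.

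Since $\gcd(j,r-1)=1$, the curve is totally and tamely ramified over $u=\infty$. So it is irreducible and $I$ is $2$-transitive.

Let the $e_i$ be the root multiplicities of $g$. By Abhyankar's lemma, the finite part of the different over $K(u)$ has degree $\sum_{i,i'}(e_i-\gcd(e_i,e_{i'}))=r-2$. Hence the genus is $0$.

Finally, a power of the finite inertia generator is a nontrivial cycle of length less than $r/2$. A primitive group with such a cycle contains $A_r$ (Wielandt 1964, Theorem 13.5). ∎

**Family M** consists of the polynomials $M(a,b,e)$ of BGZ, Section 3, and their equivalents. BGZ note that these also occur in unpublished work of Beals and Zieve. Each is the compositum of two partners of type I. Its right components $h$ have degree $r$, two branch points and $\deg h'=r-2$, and each of their fibers has at least two simple roots. Characteristic-zero relatives of M and P appear in Avanzi & Zannier (2003).

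The last family is known from Guralnick & Zieve (2010), following an example of Müller. We derive it in the form needed here. First note:

(3.3) *A polynomial of degree $p$ with one branch point and multiplicities $(1,d^j)$ is subadditive.*

Indeed, writing it as $xw^d$, the polynomial $w+dxw'$ is constant, which forces $w=x^j+b$.

**Proposition 3.3 (family X).** *Let $p\in\{7,11\}$, $G=\mathrm{PSL}_2(p)$ and $H<A<G$, with $[G:A]=p$ and $|H|=p+1$. Up to equivalence, exactly two polynomials have monodromy group $G$ acting on $G/H$. Their left components of degree $p$ are those of type III.*

*Proof.* Write $f=g\circ h$ with $\deg g=p$. Then $\deg h'=2$ or $4$, respectively. Finite inertia is tame, because $g$ is separable of degree $p$. The possible generators are:

| $p$ | order | cycles on $G/A$ | cycles on $G/H$ | contribution to $\deg h'$ |
|---|---|---|---|---|
| 7 | 2 | $1^3,2^2$ | $1^5,2^8$ | 2 |
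| 7 | 3 | $1,3^2$ | $3^7$ | 2 |
| 7 | 4 | $1,2,4$ | $1,2^2,4^4$ | 2 |
| 11 | 2 | $1^3,2^4$ | $1^3,2^{26}$ | 6 |
| 11 | 3 | $1^2,3^3$ | $1^4,3^{17}$ | 4 |
| 11 | 5 | $1,5^2$ | $5^{11}$ | 4 |
| 11 | 6 | $2,3,6$ | $2^2,3,6^8$ | 4 |

So there is a single branch point, say $0$, and (3.3) leaves two rows for each $p$. The numerator of $g'/g$ is then constant.

For three roots $a_i$ of multiplicities $e_i$, this means $\sum e_ia_i=0$. For $g=(x^2-1)^ew^{e'}$ with $w=\sum w_ix^i$ a monic cubic, it means $(2e+e'i)w_i=e'(i+2)w_{i+2}$ for $i\le2$. The solutions are the polynomials of type III. They determine $f$, since $H$ is unique up to conjugacy in $A$.

For existence, let $G$ act on $\mathbb P^1$. The group $H$ is transitive on $\mathbb P^1(\mathbb F_p)$, so $\mathbb P^1/H\to\mathbb P^1/G$ is a polynomial. Its finite inertia has order $(p+1)/2$. By the table it has exactly one root of odd multiplicity, so adjoining $\sqrt t$ gives the second polynomial. ∎

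We call the polynomials in M, P and X *exotic*. Their monodromy groups contain the transitive perfect subgroups $A_r\times A_r$, $A_r$ and $\mathrm{PSL}_2(p)$, respectively. For M this follows from Goursat's lemma.

Hence an exotic polynomial has no nontrivial cyclic left component, and it has exactly two subfields of degree $r$. Both are special, with the same branch point. The corresponding right components are not cyclic.

## 4 Root multiplicities in collisions

The first lemma rearranges a count that goes back to Dorey & Whaples (1974). Let $g$ be separable of degree $r$, and let $e_1,\dots,e_k$ be the multiplicities of $g-c$. For each complex root of unity $\zeta\ne1$, put $n_\zeta=\#\{i:\zeta^{e_i}=1\}$. Then $r=k+\sum_\zeta n_\zeta$. If the $e_i$ have gcd $1$, then $n_\zeta\le k-1$. Starred symbols refer to a second separable polynomial $g^*$.

**Lemma 4.1.** *Consider the normalization of $g(u)=g^*(v)$ as a cover of the $v$-line. The part of its different above $c$ has degree at least*
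$$r-k+\sum_\zeta n_\zeta(k^*-1-n^*_\zeta).$$
*Equality holds if $g$ is tame above $c$, and fails if the cover is wild above $c$. If $g,g^*$ are partners and $p\mid r$, then*
$$\sum_\zeta n_\zeta(k^*-1-n_\zeta^*)\le k-2.\tag{4.1}$$

*Proof.* At most $\gcd(e_i,e_j^*)$ points lie over a pair of roots, with equality in the tame case. These gcds sum to $kk^*+\sum n_\zeta n_\zeta^*$. Subtracting from $k^*r$ gives the bound. For partners, the cover is a polynomial of degree $r$, whose derivative has degree at most $r-2$. ∎

Call $g$ *rigid* if every component of $g(u)=g(v)$ defines a line. Components of a rigid polynomial are rigid. For a rigid polynomial, $I$ and $G$ have the same orbits on pairs, and hence the same invariant partitions.

The next proof uses an affine variant of the index of rigidity of Katz (1996), in the manner of the Hodge index theorem.

**Proposition 4.2.** *If an atom $g$ has a partner $g^*$, then $g$ or $g^*$ is rigid.*

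*Proof.* Let $G$ be the monodromy group of the compositum. For a class function $\xi$, the Artin conductor at $c$ is
$$a_c(\xi)=|G_0|^{-1}\sum_{i\ge0}\sum_{\gamma\in G_i}(\xi(1)-\xi(\gamma)),$$
where the $G_i$ are the ramification groups at $c$. Let $\operatorname{sw}(\xi)$ be the same sum at $\infty$, taken over $i\ge1$. Weil's formula (Serre 1979, VI §4) gives
$$\varepsilon(\xi):=\xi(1)-\operatorname{sw}(\xi)-\sum_{c\in K}a_c(\xi)=2\langle\xi,1\rangle_G-\langle\xi,1\rangle_I-\langle\xi,\eta\rangle_G ,$$
where $\eta$ is the character of $G$ on the first cohomology of the Galois closure.

For a transitive permutation character, $\varepsilon$ is the Euler characteristic of the corresponding affine curve. This is at most $1$, with equality exactly for lines.

On real combinations of characters, put $Q(\xi,\xi')=\varepsilon(\xi\overline{\xi'})$. This symmetric form has two properties.

(a) For irreducible $\chi,\chi'$, the value $Q(\chi,\chi')$ is an integer at most $\langle\chi,\chi'\rangle_G$.

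(b) If $\xi(1)=0$, then $Q(\xi,\xi)=\sum_\gamma w_\gamma|\xi(\gamma)|^2$, where all $w_\gamma\ge0$, and $w_\gamma>0$ on $I_1\setminus\{1\}$.

Let $\pi,\pi^*$ be the permutation characters of $g,g^*$. Let $\mathcal E,\mathcal E^*$ be the spans of their nontrivial irreducible constituents. Linear disjointness means that no such constituent is shared. Since $Q(\pi-1,\pi^*-1)=1-1-1+1=0$, property (a) shows that $\mathcal E\perp\mathcal E^*$.

Suppose $Q$ is positive definite on neither space. Choose nonzero $\xi\in\mathcal E$ and $\xi^*\in\mathcal E^*$ of nonpositive square. By (a), we may replace their coefficients by absolute values, and then scale so that $\xi(1)=\xi^*(1)$. Applying (b) to $\xi-\xi^*$ gives $\xi=\xi^*$ on $I_1$.

Since $\pi$ is primitive, its nontrivial constituents all have the same kernel as $\pi$. They are therefore nontrivial on $I_1$. So $\pi$ and $\pi^*$ share a nontrivial constituent on $I_1$.

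However, the number of $I_1$-orbits on a transitive $I$-set is the prime-to-$p$ part of its size. Thus $\langle\pi,\pi^*\rangle_{I_1}=\langle\pi,1\rangle_{I_1}\langle\pi^*,1\rangle_{I_1}$, a contradiction.

So $Q$ is positive definite on one of the spaces, say that of $\pi$. Then (a) forces $Q=\langle\ ,\ \rangle_G$ there. Hence $\varepsilon(\pi^2)=\langle\pi,\pi\rangle_G$, which is the number of components of $g(u)=g(v)$. All of them are therefore lines. ∎

**Proposition 4.3.** *A rigid indecomposable polynomial $g$ is cyclic, subadditive, or of type I or II.*

*Proof.* The group $I$ is primitive. If $I_1=1$, then $I$ is regular, so $G$ is regular and $g$ is cyclic. Otherwise $I_1$ is transitive, and $r=\deg g$ is a power of $p$.

The nondiagonal components of $g(u)=g(v)$ are polynomial covers of total degree $r-1$. Their finite differents thus have total degree at most $r-2$. By Lemma 4.1, each branch point satisfies
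$$\sum_\zeta n_\zeta(k-1-n_\zeta)\le k-2 .$$

Let $k\ge3$. Any $\zeta$ with $0<n_\zeta<k-1$ contributes at least $k-2$. Since $n_\zeta=n_{\bar\zeta}$, such a $\zeta$ equals $-1$, and then $n_{-1}\in\{1,k-2\}$. So a largest multiplicity $d\ge3$ occurs $k-1$ times, and the remaining one is coprime to $d$ and at most $2$.

Including $k=2$, the possible multiplicities are therefore
$$(1,d^j)\ \text{with } d\ge2,\qquad(e,r-e),\qquad(2,d^j)\ \text{with $d$ odd},\qquad(1,1,2^{k-2}).$$
The first contributes at least $(r-1)/2$ to the different, and the others at least $r-2$. Hence there is at most one branch point. For $p=2$, the last two cause wild ramification and contribute too much. The last cannot occur for odd $r$.

Apart from type I, we may thus write $g=x^ew^d$ with $e\in\{1,2\}$. The case without branch points is included as $e=d=1$. Put $L=x^ew(x^d)$. Then $g(x^d)=L^d$ and $L'=bx^{e-1}$ with $b\ne0$.

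Closeness at $\infty$ defines $I$-invariant partitions of the roots of $g-t$. By primitivity, all differences of distinct roots have the same degree.

The roots $z_i$ of $L(x)-L(z)$ satisfy $z_i/z\to1$ at $\infty$, so $\deg(z_i^d-z^d)=\deg(z_i-z)+d-1$. Hence all nonzero $z_i-z$ have the same degree, namely $(e-1)/(r-1)$.

The coefficient of $y^i$ in $L(z+y)-L(z)$ is therefore constant for $i\ge2$. This gives
$$L(z+y)-L(z)-L(y)=(L'(z)-L'(0))\,y .$$
So $g$ is subadditive if $e=1$, and of type II if $e=2$. ∎

**Lemma 4.4.** *Let $g$ be of type I or II. Let $g^*$ be a partner of degree divisible by $p$, with no nontrivial cyclic left component. Then both are of type I, and their compositum is in family M.*

*Proof.* Write $f=g\circ h=g^*\circ h^*$ for the compositum. At the branch point of $g$, both (4.1) and its mirror image hold, with nonnegative terms.

*Type I.* Here $k=2$. Put $e^*=r-e$. By (4.1), $n_\zeta^*=k^*-1$ whenever $\zeta^e=1$ or $\zeta^{e^*}=1$. At least two other $\zeta$ satisfy $\zeta^{ee^*}=1$, and for them $n_\zeta^*\ge k^*-2$. The mirror inequality now forces $k^*=2$ and $n_\zeta^*=n_\zeta$ for all $\zeta$.

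So $g^*$ has multiplicities $(e,e^*)$, and $\deg h^{*\prime}=r-2=\deg g'$. All four components have degree $r$, finite ramification is tame, and the branch fiber of $f$ has no simple root. Also $h,h^*$ have no common right component. BGZ, Section 5, show that such a collision over $F$ is a shift of some $M(a,b,e)$ with parameters in $F$.

*Type II with $j>1$.* Here $j=k-1$ is odd, so $k\ge4$. By (4.1), $n^*_\zeta=k^*-1$ whenever $\zeta^d=1$. Let $s$ be the sum of the $n^*_\zeta$ with $\zeta^d\ne1$ and $\zeta\ne-1$. The two inequalities give
$$(k-2)n^*_{-1}+(k-1)s\le k^*-2\le k-3+n^*_{-1}.$$
So $s=0$, and $g^*$ has multiplicities $(1,d^{j^*})$ with $j^*<j$, or $(2,d^j)$. It has no other branch point, since one would contribute at least $r\ge\deg h$ to $\deg h'$.

From $\varepsilon(\pi)=1$ we get $\operatorname{sw}(\pi)=\deg g-1-\deg g'$, and likewise for any polynomial. Put $\chi=\pi-1$ and $\chi^*=\pi^*-1$.

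In the first case, the branch fiber of $f$ has $1+j+j^*+jj^*d$ points. This gives
$$\operatorname{sw}(\chi)=j,\qquad \operatorname{sw}(\chi^*)=j^*,\qquad \operatorname{sw}(\chi\chi^*)=(r-2)j^* .$$
The character $\chi$ is irreducible on $I$, so it has the single upper break $j/(r-1)$. The breaks of $\chi^*$ have smaller denominators. A tensor product of representations with distinct breaks has the larger break (Katz 1988, Chapter 1). Hence $\operatorname{sw}(\chi\chi^*)\ge(r-1)j^*$, a contradiction.

In the second case, $\deg g^*=r$ and $\deg h^{*\prime}=r-2$. The inertia group of $g$ at $\infty$ is $2$-transitive, so it is $\mathrm{AGL}_1(r)$. That of $h^*$ is a transitive subgroup of $p$-power index, so it is the same group. In both cases the lower break of the translation subgroup equals the Swan conductor, which is $j$ for $g$ and $1$ for $h^*$.

Let $\gamma$ have order $r-1$, and let it multiply a uniformizer by $\theta$ to first order. The value $\theta$ is the same in both local Galois closures, since one has degree $r$ over the other and $\theta^r=\theta$. At break $i$, the element $\gamma$ acts on the translations as multiplication by $\theta^i$ (Serre 1979, IV, Proposition 9).

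Thus $\theta^j$ and $\theta$ are conjugate over $\mathbb F_p$, and $j$ is a power of $p$. This contradicts $1<j\mid r-2$. ∎

**Lemma 4.5.** *Let $U/Y$ be subadditive with exponent $d$, Galois closure $Z$ and, if $d>1$, branch point $c$. Let $V/Y$ be a partner of $p$-power degree $N$.*

(i) *$V/Y$ absorbs $d$ at $c$, the field $ZV$ is a line, and $ZV/Z$ is given by a polynomial $R$ admissible for $\operatorname{Gal}(ZV/V)$.*

(ii) *If $V/Y$ absorbs $a>1$ at $c'$, then $a\mid d$ and $c'=c$.*

(iii) *$UV/U$ is not special, and it is subadditive only if $R$ is additive.*

(iv) *If $UV/U$ is a partner of a subadditive $U'/U$, then $U'/Y$ is subadditive.*

*Proof.* (i) This is clear for $d=1$. For $d>1$, we have $n_\zeta=k-1$ whenever $\zeta^d=1$, so (4.1) gives the absorption.

Let $u_0$ be the simple root of $U/Y$ over $c$. The multiplicities of $UV/U$ over $u_0$ are those of $V/Y$ over $c$. Since $Z=U(\sqrt[d]{u-u_0})$, the cyclic extension $ZV/UV$ has one branch point. So $ZV$ is a line. Also $Z$ and $V$ are linearly disjoint because $p\nmid d$, and this gives admissibility.

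(ii) The ramification of $R$ is invariant under a nontrivial group of translations. So $R$ has no heavy point, which settles $d=1$.

For $d>1$, both $c$ and $c'$ are heavy, hence equal. At least $d+1$ points of $Z$ lie over $c$. Above each, $R'$ has at least $s=N-1-d(k^*-1)$ roots. If $a\nmid d$, the two absorptions give $s\ge d(k^*-2)+1$, and so $N\le2s+d$. Then $(d+1)s\le N-2\le2s+d-2$, which is impossible for $s\ge1$.

(iii) If $UV/U$ has at most one branch point, then so has $R$. By translation invariance, $R$ then has none. So $UV/U$ is unramified if $d=1$, and has multiplicities $(1,d^j)$ otherwise. Both claims follow.

(iv) Let $d'$ be the exponent of $U'/U$. If $d=1$, then $UV/U$ has no heavy point, so $d'=1$. If $d>1$, applying (ii) to $U'/U$ shows that $d\mid d'$ and that $u_0$ is its branch point. Then $V/Y$ absorbs $d'$ at $c$, and (ii) gives $d'=d$. ∎

**Lemma 4.6.** *Inside a line, any two subadditive extensions of $Y$ have the same exponent and the same branch point, if any. The compositum of a block $U/Y$ and a subadditive $V/Y$ is a block.*

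*Proof.* Suppose first that $U/Y$ is subadditive. If $U$ and $V$ are partners, each absorbs the exponent of the other. Otherwise $V$ meets the Galois closure of $U$ in a subadditive extension, which shares its exponent and branch point with both. This proves the first claim.

Both Galois closures are therefore additive over the same cyclic extension of $Y$. Their compositum is the function field of a component of a curve $L_1(z_1)=L_2(z_2)$ with $L_1,L_2$ additive. Such a component is a translate of a connected one-dimensional subgroup of $\mathbb G_a^2$, so it gives a line. A translation fixing $UV$ fixes both Galois closures and is thus trivial. Hence $UV/Y$ is a block.

The same argument covers any block with $|E|>1$, since it contains a subadditive extension with the same Galois closure. If $U/Y$ is cyclic of degree $a>1$, then $V/Y$ absorbs $a$ at the branch point of $U/Y$. So $U$ lies in the Galois closure of $V$. ∎

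In particular, an extension of $p$-power degree has a largest subextension that is subadditive or trivial. We call it the *subadditive part*.

## 5 Classification

**Fact 5.1** (Guralnick 1983). *If a nonabelian simple group $T$ has a subgroup of index $r=p^s>1$, then the coset action is one of the following:*

- *$A_r$ on $r$ points;*
- *$\mathrm{PSL}_n(q_1)$ on points or hyperplanes;*
- *$\mathrm{PSL}_2(11)$ or $M_{11}$ of degree $11$, or $M_{23}$ of degree $23$;*
- *$\mathrm{PSU}_4(2)$ of degree $27$.*

All these subgroups are maximal. For two distinct ones $D,D^*$ belonging to the same $p$, the *subdegree* $[D:D\cap D^*]$ is prime to $p$ and at least $3$. It equals $r-1$, with three exceptions:

- $q_1^{n-1}$ or $(q_1^{n-1}-1)/(q_1-1)$, for a point and a hyperplane with $n\ge3$;
- $5$ or $6$, for the two classes in $\mathrm{PSL}_2(11)$;
- $10$ or $16$, in $\mathrm{PSU}_4(2)$.

**Proposition 5.2.** *Let $U\ne V$ be atoms over $Y$ inside a line. Then one of them is subadditive, or $UV/Y$ is exotic.*

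*Proof.* For partners, use Propositions 4.2 and 4.3 and Lemma 4.4. Otherwise, as in Fried (1973), each of $U,V$ lies in the Galois closure of the other. Then $G$ is faithful and primitive on both fibers.

Let $A,B$ be the subgroups fixing $U,V$, and put $H=A\cap B$. Let $N$ be a minimal normal subgroup of $G$, and let $Y_1$ be the fixed field of $HN$.

*Case 1: $N$ is abelian.* Both $A$ and $B$ are complements to $N$, so $U$ and $Y_1$ are partners. If $U/Y$ is rigid, it is subadditive, because types I and II have $G\supseteq A_r$. By Proposition 4.2, we may therefore assume that $Y_1/Y$ is rigid.

The $I_1$-orbits then define a cyclic subextension $Y'/Y$, with $[Y_1:Y']$ a power of $p$. Each indecomposable step of $Y_1/Y'$ is rigid. It has a base change of $U$ as a partner, and $N$ is a regular normal subgroup of that partner's monodromy group. By Proposition 4.3 and Lemma 4.4, each step is subadditive. By Lemma 4.5(iv), $Y_1/Y'$ is subadditive or trivial.

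Its branch point, if any, is the heavy point of $UY'/Y'$, and so is fixed by $\operatorname{Gal}(Y'/Y)$. Thus the monodromy group of $Y_1/Y$ is cyclic modulo a normal $p$-subgroup.

That group is $G/N$. Indeed, the core of $HN$ meets $A$ and $B$ in the same subgroup, which is normal in $G$ and hence trivial. As $G/N$ acts faithfully and irreducibly on $N$, it has no nontrivial normal $p$-subgroup. So it is cyclic and $H=1$. Then $UV/Y$ is Galois, and $U/Y$ is subadditive.

*Case 2: $N=T_1\times\dots\times T_k$ is nonabelian.* The groups $D_i=A\cap T_i$ are proper of $p$-power index, hence self-normalizing. Thus $A\cap N=\prod D_i$, and likewise $B\cap N=\prod D_i^*$. Some $D_i\ne D_i^*$, since $A$ and $B$ generate $G$. The fiber of $UV/Y_1$ is $\prod\Delta_i$, where $\Delta_i=T_i/(D_i\cap D_i^*)$.

Suppose $H$ has two orbits $O,O'$ on the indices, with $D_i\ne D_i^*$ on $O$. The extensions of $Y_1$ with fibers $\prod_{O}T_i/D_i$ and $\prod_{O'}T_i/D_i$ contain atoms that are partners and are not subadditive. So these atoms are of type I. By Lemma 4.4, the extension with fiber $\prod_O\Delta_i$ is then of type I as well. But it is decomposable, a contradiction. Hence $H$ is transitive on the indices.

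We now use an argument of the kind found in Fried, Guralnick & Saxl (1993). Choose a prime $l\ne p$ whose exact power $l^e$ in $|\Delta_1|$ is at least $3$. Let $\gamma$ generate a Sylow $l$-subgroup of the inertia group of $UV/Y_1$ at $\infty$. All its cycles have length divisible by $l^{ek}$. But some $\gamma^{l^b}$ with $l^b\le k$ acts coordinatewise, and so has a cycle of length at most $l^e$. Thus $l^{e(k-1)}\le k$, which gives $k=1$.

So $G$ is almost simple with socle $T$, and the subdegree divides $|I/I_1|$. We go through Fact 5.1.

- For $A_r$, the field $UV$ belongs to ordered pairs. So $U/Y$ is rigid, and we obtain family P.
- For $M_{11}$, $M_{23}$ and $\mathrm{PSL}_2(11)$, the order $|I/I_1|$ divides $(p-1)/2$. This leaves only family X with $p=11$.
- The group $\operatorname{Aut}\mathrm{PSU}_4(2)$ has no element of order $16$, and none of order $5$ that normalizes a nontrivial $3$-subgroup.
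- The group $\mathrm{P\Gamma L}_2(8)$ has no element of order $8$. For a Mersenne prime $q_1\ge7$, no element of order $q_1$ in $\mathrm{PGL}_2(q_1)$ normalizes a nontrivial $2$-subgroup.
- For the other $\mathrm{PSL}_n(q_1)$, write $q_1=l^b$ with $l$ prime. By Zsigmondy's theorem, $p$ is a primitive prime divisor of $l^{nb}-1$. So $I_1$ is a Singer cycle, and the subdegree divides $nb$. This leaves $\mathrm{PSL}_2(4)=A_5$ and the actions on flags of the projective planes of orders $2$ and $8$.

The plane of order $2$ gives family X with $p=7$. For order $8$ we have $p=73$, $G=\mathrm{P\Gamma L}_3(8)$ and $\deg h'=8$, where $h$ represents $UV/U$.

A branch point with inertia group $\langle\gamma\rangle$ contributes to $\deg h'$ the average over $\langle\gamma\rangle$ of the nonnegative function
$$9\cdot\#\{\text{fixed points}\}-\#\{\text{fixed flags}\}.$$
Some such $\gamma$ lies outside $T$, since the affine line has no unramified cyclic cubic cover. Its order is $3,6,9,12$ or $21$.

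The function is $42$ on outer elements of order $3$, $64$ on involutions, and $21$ on elements of order $7$ in $\mathrm{PGL}_3(2)$. So every order other than $9$ contributes at least $10$. Order $9$ has cycles $(1,9^8)$ and contributes $8$. It is then the only branch point, contradicting (3.3). ∎

An atom that is not subadditive is a partner of any subadditive extension of the same field in the same line. So Proposition 5.2 and Lemmas 4.5 and 4.6 imply:

(5.1) *Two distinct nonadditive atoms over $Y$ inside a line have a common heavy point.*

**Lemma 5.3.** *Inside a line, let $UV/Y$ be exotic with special subfields $U,V$. Then the only possible atom over $U$ is $UV$, and the only atoms over $Y$ are $U$ and $V$.*

*Proof.* In families P and X, the extension $UV/U$ is noncyclic of degree prime to $p$. So Fact 2.2(ii) excludes any atom over $U$.

In family M, $UV/U$ is an atom with two branch points. By Proposition 5.2, a different atom would be a subadditive partner. Exponent $d>1$ is impossible, because every fiber of $UV/U$ has two simple roots. Exponent $1$ is impossible, because the base change would have a derivative of degree at least $2(r-2)$.

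Next, $U$ has no subadditive partner over $Y$. For types I and II this is Lemma 4.4. For type III, the polynomial $R$ of Lemma 4.5 would have degree $p$ and be additive by (3.2), making the monodromy group of $U$ solvable.

So a third atom $V'$ over $Y$ makes $UV'$ exotic. If $UV$ or $UV'$ is in family M, they coincide by the first claim. Otherwise they have the same degree over $U$, prime to $p$, and coincide by Fact 2.2(i). But $UV$ has only two subfields of degree $r$. ∎

**Proposition 5.4.** *Inside a line, let $U\cap V=Y$, with $p$-power degrees $1<[U:Y]\le[V:Y]$. Then $UV/Y$ is exotic with special subfields $U,V$, or $U/Y$ is subadditive. In the latter case, $V/Y$ is also subadditive if the degrees are equal.*

*Proof.* If an atom in $U$ and an atom in $V$ have an exotic compositum, Lemma 5.3 shows that they equal $U$ and $V$. Otherwise the subadditive parts $S\subseteq U$ and $S^*\subseteq V$ are not both trivial. We argue symmetrically in $U$ and $V$.

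Put $J=SS^*$, and let $Z$ be its Galois closure over $Y$. By Lemma 4.6, $Z$ is a line with group $\Lambda(E)$, where $|E|>1$. The groups $\Lambda(B)$ and $\Lambda(B^*)$ fixing $S$ and $S^*$ generate $\Lambda(E)$. Either $J=Z$, or $d>1$ and $B\cap B^*$ is a point.

Let $S\subsetneq U'\subseteq U$. Maximality of $S$ gives $U'\cap Z=S$. The field $ZU'$ is a line if $J=Z$, and also if $|B|>1$, by Lemma 4.5.

In these cases $ZU'/Z$ has no additive subextension. Indeed, the largest one, $Z'$, would be stable under $\operatorname{Gal}(ZU'/U')\cong\Lambda(B)$. Translations always lift through additive polynomials, so $Z'/Y$ would be Galois. Then $Z'\cap U'$ would be subadditive over $Y$ and larger than $S$.

We claim that $U=S$ or $V=S^*$. If not, choose atoms $U'/S$ in $U$ and $V'/S^*$ in $V$. We show that $ZU'=ZV'$, and that this field is an atom over $Z$.

*If $J=Z$,* consider all atoms over $Z$ that lie in $ZU'$ or in $ZV'$. If there were two, all would share a heavy point by (5.1). This point would be fixed by $\Lambda(B)$ and $\Lambda(B^*)$, whereas $\Lambda(E)$ fixes no point. So there is only one such atom. It is stable under both Galois groups, and by Galois correspondence it equals both $ZU'$ and $ZV'$.

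*If $J\ne Z$,* we may assume $|B|>1$. Then $\Lambda(B)$ fixes no point, and the same argument shows that $ZU'/Z$ is an atom. So $JU'/J$ is an atom. By Lemma 4.5(iii), it is neither special nor subadditive.

The same holds for $JV'/J$ if $|B^*|>1$. If $|B^*|=1$, then $S=Y$ and $S^*=J$, and the atom $V'/J$ is not subadditive by Lemma 4.5(iv). In both situations Proposition 5.2 gives $JU'=JV'$, as required.

Now $\operatorname{Gal}(ZU'/U')$ and $\operatorname{Gal}(ZV'/V')$ generate a group that restricts onto $\Lambda(E)$. The restriction is injective, since a nonadditive atom has no nontrivial automorphism. Its fixed field $U'\cap V'$ therefore has degree $[ZU':Z]>1$ over $Y$. This contradiction proves the claim.

Finally, suppose $U=S$ and $V\ne S^*$. Then $J=Z$ or $|B^*|>1$, since $U\not\subseteq V$. So $ZV/Z$ is given by a nonadditive admissible $R$, and (3.2) yields
$$[V:Y]=\frac{|E|}{|B^*|}\deg R>|E|\ge[U:Y].$$
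Thus a field that is not subadditive has the strictly larger degree. ∎

**Theorem 5.5.** *Let $h,h^*\in K[x]$ have the same degree $m\ge2$ and no common nonlinear right component. They have a common composite if and only if, up to interchanging them, a linear change of $x$, and linear changes of each, one of the following holds.*

- **(A)** *They are as in Example 3.1. If both are separable, one can take $R=x$ and $j=0$.*
- **(M)** *$m=r$, and they are the two right components in family M.*
- **(P)** *$m=r-1$, and they are as in Proposition 3.2.*
- **(X)** *$(p,m)=(7,3)$ or $(11,5)$, and they are the two right components in Proposition 3.3.*

*Every equal-degree 2-collision arises from the least common composite of such a pair by composing with arbitrary nonconstant polynomials on the left and right.*

*Proof.* Sufficiency was shown in Section 3. Conversely, one polynomial is separable, say $h$. Write $h^*=h_0^{p^j}$ with $h_0$ separable, and put $U=K(h)$ and $V=K(h_0)$.

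If $U\subseteq V$, then $h_0$ is linear, and (A) holds with $d=1$ and $B=B^*=\{0\}$. Otherwise Proposition 5.4 applies, by Example 2.1 and Fact 2.2(i).

In the nonexotic case, its proof gives $ZV=K(z)$ and $Z=K(R(z))$ with $R$ admissible. The fields $U$ and $V$ are the fixed fields of groups of $d$-flats acting on $Z$ and $ZV$, respectively. After centering, $UV$ is $K(z)$ or $K(z^d)$. This is (A). If $j=0$, then $V=S^*$ and $R$ is linear. ∎

For the count we need collisions with more than two members.

**Proposition 5.6.** *Let $\mathcal C$ be a nonempty set of subfields of a line, of $p$-power degree over their intersection $Y$. Let $\mathcal C_1$ consist of those of least degree. Then either every member of $\mathcal C_1$ is subadditive or trivial over $Y$, or $\mathcal C_1=\{U,V\}$ with $UV/Y$ exotic and all other members containing $UV$.*

*Proof.* Fix $U\in\mathcal C_1$. By Proposition 5.4, each $U/(U\cap V)$ with $V\in\mathcal C$ is trivial, subadditive or special.

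Let $U'\ne U''$ be subfields such that each of $U/U'$ and $U/U''$ is subadditive or special. We claim that $U/(U'\cap U'')$ is subadditive. This is clear if one subfield contains the other, because special polynomials are indecomposable.

Otherwise apply Proposition 5.4 to $U'$ and $U''$. Their compositum has $p$-power degree and at most one branch point over $U'$, so it is not exotic. Hence, say, $U'$ is subadditive over $U'\cap U''$.

Let $S^*$ be the subadditive part of $U''$. If $S^*\ne U''$, then $U'U''/U'S^*$ is a nontrivial component of $U/U'$. By Lemma 4.5(iii) and the proof of Proposition 5.4, it is neither special nor subadditive, which is impossible. So $U''$ is subadditive too. Lemma 4.6 and (3.1) prove the claim.

If no $U/(U\cap V)$ is special, the claim shows that $U/Y$ is subadditive or trivial. If one is special, then all members $V\not\supseteq U$ have the same intersection with $U$. By Proposition 5.4 and Lemma 5.3, there is only one such $V$. Symmetry finishes the proof. ∎

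**Corollary 5.7.** *Let $p^s$ and $p^e$ be the exact powers of $p$ in $\ell$ and $m$. A separable polynomial has at most $p^s\binom{s+e}{e}_p$ decompositions with degrees $(\ell,m)$, where the binomial is Gaussian. Over $K$ this bound is attained if $\gcd(m,p-1)>1$.*

*Proof.* An exotic collision has two members. Otherwise, by Proposition 5.6 and Lemma 4.6, the decompositions correspond to subflats of one flat. They have a common $\mathbb F_p$-dimension at most $e$ and codimension at most $s$. This gives the bound. For equality, take $L_E^d$ with $d=\gcd(m,p-1)$ and $\dim E=s+e$, and compose it with polynomials of the remaining degrees. ∎

## 6 Counting

Let $F=\mathbb F_q$. From now on, polynomials are monic original, and subfields, flats and subspaces are stable under the $q$-Frobenius. Put $b(n)=q^{n-1}$ for positive integers $n$, and $b(n)=0$ otherwise. Then $b^+(n)=b(n)-b(n/p)$ counts the separable members of $P_n$.

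A block over $F$ is a shift of a unique $A_{d,a,E}$ when $E$ is pointed, and the shift is unique if $d>1$. When $E$ is not pointed, it equals $L_E^d-L_E(0)^d$ for a unique $E$.

The *class* $\tau$ of a block consists of $d$, $a$, and the isomorphism class of $E$ as an affine $\mathbb F_\rho$-space with Frobenius, pointed where appropriate. It determines the subfields of the block and the classes of the blocks among its components. Let $\operatorname{Aut}\tau$ be the automorphism group of this structure on $E$. For a power $N$ of $p$, let $\tau^N$ be the class obtained from $\{e^N:e\in E\}$.

Let $\mu$ be the Möbius function of the lattice of subspaces $W\subseteq\vec E$. Put $\delta_d=q$ for $d>1$, and $\delta_1=1$. Define
$$n(\tau)=\frac{\delta_d}{|\operatorname{Aut}\tau|}\sum_W\mu(0,W)\,q^{\dim E-\dim W},$$
$$\sigma_0(\tau,N)=\sum_{|W|\le N}\mu(0,W)\,q^{\kappa-\dim W},\qquad
\kappa=\begin{cases}\lfloor\log_\rho N\rfloor&\text{if }N<|E|,\\ \dim E+\lceil N/(d|E|)\rceil-1&\text{otherwise,}\end{cases}$$
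and $\sigma(\tau,N)=\sigma_0(\tau,N)-\sigma_0(\tau,N/p)$, where $\sigma_0(\tau,1/p)=0$.

**Lemma 6.1.**

(i) *There are $n(\tau)$ blocks of class $\tau$.*

(ii) *Let $\alpha$ be a block of class $\tau$, and let $N$ be a power of $p$. There are $\sigma(\tau,N)$ separable identities $\psi\circ\alpha=\beta\circ\phi$ in which $\deg\psi=\deg\phi=N$, $\beta$ is a block, and $K(\alpha,\phi)=K(x)$. In each, $\beta$ has class $\tau^N$.*

(iii) *Given a block $\beta$, consider the blocks $\gamma\circ\beta$ with $\deg\gamma$ a power of $p$. The number of these with a prescribed class and a prescribed position of the subflat of $\beta$, up to isomorphism, depends only on the class of $\beta$.*

*Proof.* By Galois descent, a Frobenius-stable affine $K$-space of dimension $j$ has $q^j$ rational points.

(i) There are $q^{\dim E-\dim W}$ Frobenius-equivariant linear maps $\vec E\to K$ that vanish on $W$. Möbius inversion counts the injective ones. The factor $\delta_d$ accounts for the shift or the translation part.

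(ii) The Galois closure of $\beta$ is a subfield $K(R)$ of that of $\alpha$, with $R$ admissible. This is immediate if $\beta$ is Galois, and follows from Lemma 4.5(i) otherwise. Conversely, taking fixed fields turns an admissible $R$ into such an identity. The map $R\colon E\to R(E)$ is semilinear for $\zeta\mapsto\zeta^N$, which gives the class of $\beta$.

The list (3.2) has $\kappa$ members of degree less than $N$. So $q^\kappa$ polynomials $R\in P_N$ have $K(R)$ stable. Those that kill $W$ factor through $L_W$, and there are $q^{\kappa-\dim W}$ of them if $|W|\le N$. Möbius inversion gives $\sigma_0$, and removing the $p$th powers gives $\sigma$.

(iii) If the subflat $B$ of $\beta$ is a point, all blocks in its class are shifts of each other. Otherwise, each embedding of $B$ in $K$ extends to an embedding of $E$ in
$$\sum_{W\cap\vec B=0}\mu(0,W)\,q^{\dim E-\dim B-\dim W}$$
ways. ∎

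An exotic polynomial absorbs exactly the divisors of one integer, which we call its *depth*.

**Lemma 6.2.** *The exotic polynomials with both decompositions defined over $F$ are counted by the following table. Here $r\ge5$ runs over the powers of $p$.*

| family | $(\ell',m')$ | depth | number $n$ |
|---|---|---|---|
| M | $(r,r)$ | 1 | $q(q-1)(q-2)(r-r/p-2)/4$ |
| P, for each $3\le e<r/2$ with $p\nmid e$ | $(r,r-1)$ | 1 | $q(q-1)/2$ |
| P, for $p$ odd and each $d\mid r-2$ | $(r,r-1)$ | $d$ | $(q-1)q^{\lceil\log_{\rho(d)}r\rceil}/2$ |
| X, for $p\in\{7,11\}$ and each $d\in\{1,2\}$ | $(p,(p-1)/2)$ | $d$ | $q(q-1)/2$ |

*Proof.* The depths are read off from the cycles of finite inertia. In M, the lengths $e$ and $r-e$ each occur at least twice. In P of type I, they occur $e-1$ and $r-e-1$ times. In P of type II, there is one $2$-cycle on the pairs inside the double root, and the other lengths are $d$ and $2d$. For X, see Proposition 3.3.

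The number for M is from BGZ, Section 3. In P and X, a special $g$ over $F$ determines the cover $h$ over $F$, and this cover has no automorphisms. For X, this uses that $\mathrm{PSL}_2(p)$ is self-normalizing in $S_p$.

So $h$ is represented by $q(q-1)$ polynomials, not necessarily normalized. Normalizing the pair $(g,h)$ is $q(q-1)$-to-one. Hence there are as many normalized pairs as polynomials $g$, and each exotic polynomial has two pairs.

The polynomials $g$ of types I and II are counted by their parameters and shifts. Each equivalence class of type III is an orbit of the affine group with finite stabilizer. By Lang's theorem it has $q(q-1)$ rational points. ∎

We now describe the index set of the formula. Fix one block $X/Y$ of each class that occurs.

A *block stage* consists of one of these blocks together with

- an *entry* $L\subseteq X$ such that $L/Y$ is a block,
- a nonempty set $\mathcal C$ of subfields, all of one $p$-power degree $D$ over $Y$,
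- an *exit* $M\subseteq X$ with $M\cap\bigcap\mathcal C=Y$.

Let $C$ be the compositum of $L$ and the members of $\mathcal C$. The stage is *final* if $C=M=X$. It is *inner* if $[M:Y]$ is a power of $p$, $CM=X$, and $p\nmid[X:C]$. Its *number* is $n(\tau)$, where $\tau$ is the class of $X/Y$.

An *exotic stage* is a case in the table together with a divisor $a$ of its depth. Here $X/Y$ is the compositum of the exotic extension with the cyclic $L/Y$ of degree $a$ at its branch point. The set $\mathcal C$ consists of the two special subfields, and $M=X$. Its number is that in the table. All exotic stages are final, and those of family M are also inner.

A *chain of length $t\ge1$* consists of $t-1$ inner stages, then a final stage, and powers $N_1,\dots,N_{t-1}\ge1$ of $p$. Let $\lambda_j$ be the class of $L_j/Y_j$, and let $n_j$ be the number of stage $j$. Put $s_1=1$ and $s_{j+1}=s_j[M_j:Y_j]N_j$. We require that

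- $L_1=Y_1$,
- $X_j/M_j$ has class $\lambda_{j+1}^{N_j}$ for $j<t$,
- $s_1D_1<\dots<s_tD_t$.

The chain has degrees $\ell'=s_tD_t$ and $m'=s_t[X_t:Y_t]/D_1$, and weight
$$\omega(y)=\prod_{j\le t}n_j\,(y-1)^{|\mathcal C_j|}\ \prod_{j<t}\frac{\sigma(\lambda_{j+1},N_j)}{n(\lambda_{j+1})}.$$
Only chains with $\ell'\mid\ell$ and $m'\mid m$ contribute below. Their flats have at most $\ell m$ points, so their number is bounded independently of $q$.

**Theorem 6.3.** *For all $\ell,m\ge1$ and every finite field $\mathbb F_q$,*
$$\sum_kc_k(\ell,m)\,(y^k-1)=\sum_{\text{chains}}\omega(y)\,b(\ell/\ell')\,b(m/m'),$$
$$\sum_kc_k^+(\ell,m)\,(y^k-1)=\sum_{\text{chains of length }1}\omega(y)\,b^+(\ell/\ell')\,b^+(m/m').$$
*In particular,*
$$\#(P_\ell\circ P_m)=-\sum_{\text{chains}}\omega(0)\,b(\ell/\ell')\,b(m/m').$$

*Proof.* The first left-hand side is the sum of $(y-1)^{|\mathcal H|}$ over all $f\in P_{\ell m}$ and all nonempty sets $\mathcal H\subseteq P_m$ of right components of $f$.

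*Reduction.* Replace the members of $\mathcal H$ by their separable parts, and cancel their greatest common right component $w$. We obtain a set $\mathcal C$ of fields with compositum $K(x)$, each of $p$-power degree over their intersection. Call this a *reduced family*. Let $\ell'$ be the largest of these degrees, and let $m'$ be the largest index of a member in $K(x)$.

Given $\mathcal C$, the polynomial $w$ is any separable one for which $m/(m'\deg w)$ is a power of $p$. There are $b(m/m')$ choices. By Example 2.1, the least common composite of $\mathcal H$ has degree $\ell'm$. So there are $b(\ell/\ell')$ choices for $f$.

For separable $f$, all members of $\mathcal C$ have one degree, and $b^+$ replaces $b$. It remains to show that the weights count reduced families.

*From a family to a chain.* Split $\mathcal C$ into $\mathcal C_1,\dots,\mathcal C_t$ by increasing degree. Let $Y_j$ be the intersection of all members of $\mathcal C_j,\dots,\mathcal C_t$. Put $L_1=Y_1$ and $L_{j+1}=X_jY_{j+1}$, where $X_j$ is defined below. Let $C_j$ be the compositum of $L_j$ and $\mathcal C_j$. Assume inductively that $L_j/Y_j$ is a block, and apply Proposition 5.6.

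In the subadditive case, $C_j/Y_j$ is a block by Lemma 4.6. If $j=t$, put $X_j=M_j=C_j$. If $j<t$, let $M_j$ be the intersection of $Y_{j+1}$ with the Galois closure of $C_j/Y_j$, and put $X_j=C_jM_j$. This is an inner stage.

The fields $X_j$ and $Y_{j+1}$ are then linearly disjoint over $M_j$. So $L_{j+1}/Y_{j+1}$ is a block: directly if $X_j/M_j$ is Galois, and by Lemma 4.5(i) otherwise. The two blocks are related as in Lemma 6.1(ii), with $N_j=[Y_{j+1}:M_j]$.

In the exotic case, $L_j/Y_j$ contains no subadditive atom, by Lemma 5.3. So it is cyclic, and its degree divides the depth. Put $X_j=M_j=C_j$. If $j<t$, the exotic extension lies in $Y_{j+1}$ and thus has $p$-power degree. It is therefore in family M, and $L_j=Y_j$.

*From a chain to a family.* Conversely, join stages by identities as in Lemma 6.1(ii). Since $X_j\cap Y_{j+1}=M_j$, descending induction shows that $Y_j$ is the intersection defined above.

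In a block stage, the defining conditions make $C_j$ and $X_j$ have the same Galois closure over $Y_j$. This closure has degree prime to $p$ over $X_j$, so it meets $Y_{j+1}$ in $M_j$. Ascending induction now recovers every $L_j$, $M_j$ and $X_j$. It also shows that $X_t$ is the compositum of $\mathcal C$. The two constructions are thus mutually inverse.

*Counting.* We build the polynomials from right to left. There are $n_t$ choices for the final stage. Given stage $j+1$, there are $\sigma(\lambda_{j+1},N_j)$ connecting identities, and each produces a block $X_j/M_j$.

By Lemma 6.1(iii), the realizations of stage $j$ are equally distributed over the $n(\lambda_{j+1}^{N_j})=n(\lambda_{j+1})$ blocks of this class. Multiplying gives $\omega(y)$. ∎

**Example 6.4.** For $\ell=m=p$, four kinds of chains contribute.

- The trivial stage gives $q^{2p-2}(y-1)$.
- Two trivial stages with $N_1=p$ give the $q^{p-1}-1$ Frobenius collisions.
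- Family M contributes as in Lemma 6.2.
- For each $d\mid p-1$, the pointed planes with exactly $2$ and $p+1$ stable lines through $0$ have total numbers
$$\delta_d\frac{(q-1)^2(p-2)}{2(p-1)}\qquad\text{and}\qquad\delta_d\frac{(q-1)(q-p)}{p(p^2-1)}.$$

These are the values of $c_2$ and $c_{p+1}$ in BGZ.

**Corollary 6.5.** *Let $p\nmid m$. For $d\mid m$, put $q_d=\#(\mathbb F_q\cap\mathbb F_{\rho(d)})$. Then*
$$\#(P_\ell\circ P_m)=q^{\ell+m-2}+\sum_{1<d\mid m}\ \sum_{\substack{j\ge1\\ \rho(d)^j\mid\ell}}(-1)^j\,q^{\ell/\rho(d)^j+m/d-1}\prod_{i=1}^j\frac{q-q_d^{\,i-1}}{q_d^{\,i}}\ -\sum n\,b(\ell/\ell')\,b(m/m'),$$
*where the last sum runs over the cases in Lemma 6.2.*

*Proof.* All right components have degree prime to $p$. So a nontrivial, nonexotic reduced family consists of the fields $K((x-e)^d)$, for $e$ in a subset of $F$ with at least two elements. If the subset spans an affine $\mathbb F_{q_d}$-space of dimension $j$, then $(\ell',m')=(\rho(d)^j,d)$.

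The number of such spaces in $F$ is
$$q\,q_d^{-j}\prod_{i=1}^j\frac{q\,q_d^{1-i}-1}{q_d^i-1}.$$
The sum of $(-1)^{|\mathcal C|}$ over the spanning subsets of one of them is the Möbius number of its lattice of flats, which is $(-1)^{j+1}\prod_{i\le j}(q_d^i-1)$. Now put $y=0$ in Theorem 6.3. ∎

For example, in characteristic $5$,
$$\#(P_5\circ P_4)=q^7-\tfrac15q(q^2-1)-q(q-1).$$
In characteristic $2$, the number $\#(P_4\circ P_3)$ is $q^5-q(q-1)/4$ if $q$ is a square, and $q^5-q(q-1)/2$ otherwise. So, unlike at degree $p^2$, the count in a fixed characteristic need not be a single polynomial in $q$.

## 7 Conclusion

Theorems 5.5 and 6.3 extend the classification and the exact count of BGZ from $(p,p)$ to every pair of degrees, with no separability assumption. For general $\ell$ and $m$, the count is a finite sum over chains, and we do not have a closed form for it. We also do not know how to prove Proposition 5.2 without Fact 5.1. The corresponding questions for rational functions are not treated here.

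## References

R. M. Avanzi & U. M. Zannier (2003). The equation $f(X)=f(Y)$ in rational functions $X=X(t)$, $Y=Y(t)$. *Compositio Math.* 139, 263–295.

R. M. Beals, J. L. Wetherell & M. E. Zieve (2009). Polynomials with a common composite. *Israel J. Math.* 174, 93–117.

R. Blankertz, J. von zur Gathen & K. Ziegler (2013). Compositions and collisions at degree $p^2$. *J. Symbolic Comput.* 59, 113–145.

F. Dorey & G. Whaples (1974). Prime and composite polynomials. *J. Algebra* 28, 88–101.

M. Fried (1973). The field of definition of function fields and a problem in the reducibility of polynomials in two variables. *Illinois J. Math.* 17, 128–146.

M. Fried, R. Guralnick & J. Saxl (1993). Schur covers and Carlitz's conjecture. *Israel J. Math.* 82, 157–225.

M. Fried & R. E. MacRae (1969). On the invariance of chains of fields. *Illinois J. Math.* 13, 165–171.

J. von zur Gathen (2015). Counting decomposable univariate polynomials. *Combin. Probab. Comput.* 24, 294–328.

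J. von zur Gathen, M. Giesbrecht & K. Ziegler (2010). Composition collisions and projective polynomials. arXiv:1005.1087.

R. M. Guralnick (1983). Subgroups of prime power index in a simple group. *J. Algebra* 81, 304–311.

R. M. Guralnick & M. E. Zieve (2010). Polynomials with PSL(2) monodromy. *Ann. of Math.* 172, 1315–1359.

M. Henderson & R. Matthews (1999). Composition behaviour of sub-linearised polynomials over a finite field. *Contemp. Math.* 225, 67–75.

N. M. Katz (1988). *Gauss Sums, Kloosterman Sums, and Monodromy Groups.* Princeton University Press.

N. M. Katz (1996). *Rigid Local Systems.* Princeton University Press.

J. F. Ritt (1922). Prime and composite polynomials. *Trans. Amer. Math. Soc.* 23, 51–66.

J.-P. Serre (1979). *Local Fields.* Springer.

H. Wielandt (1964). *Finite Permutation Groups.* Academic Press.

U. Zannier (1993). Ritt's Second Theorem in arbitrary characteristic. *J. Reine Angew. Math.* 445, 175–203.

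K. Ziegler (2016). Tame decompositions and collisions. *J. Symbolic Comput.* 75, 244–268.
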